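\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CA}{{\cal A}}
\newcommand{\CG}{{\cal G}}
\newcommand{\CL}{{\cal L}}
\newcommand{\CE}{{\cal E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\it Topological Mass Generation\\[0.3cm]
for Gauge Bosons of All Integer Spins\\[0.3cm]
in Four Dimensions}
\end{center}

\vspace{1cm}
\centerline{\bf Abstract}
\vspace{12pt}

\noindent
We construct a four-dimensional Lagrangian of non-Abelian tensor gauge fields in
which one Chern-Simons-like term gives a mass to the Yang-Mills boson and to tensor
bosons of every integer spin. The action is Lorentz and gauge invariant, has only
cubic and quartic vertices, and contains no coupling of negative mass dimension. We
solve the whole infinite system of free equations without discarding any field. All
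propagating modes have $k^2=m^2$, so that no massless mode is left. When the fields
are realized as square-integrable functions, all these modes have positive norm. The
construction uses two vector variables in place of the single one in Savvidy's
theory. We prove that the complete equations of that theory, for any choice of
couplings, have no massive mode with finitely many tensor components.

\newpage

\section{\it Introduction}

A gauge boson can be massive without any loss of gauge symmetry. In the Higgs
mechanism a scalar field supplies the missing polarization. Schwinger showed that a
scalar is not indispensable \cite{Schwinger}. In three dimensions Schonfeld
\cite{Schonfeld} and Deser, Jackiw and Templeton \cite{DJT} obtained a mass from the
Yang-Mills (YM) field alone, using the Lagrangian
$$
-\frac14 G^a_{ij}G^{a\,ij}+\frac m2\,\eps^{ijk}
\Big(A^a_i\partial_jA^a_k+\frac g3f^{abc}A^a_iA^b_jA^c_k\Big).
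$$
Its single polarization lies on the shell $k^2=m^2$.

The Abelian counterpart in four dimensions is the coupling $B\wedge F$ of a vector
field to a two-form \cite{BF}. Henneaux et al.\ \cite{nogo} proved that this model
has no local, power-counting renormalizable non-Abelian deformation with the same
fields and the same number of gauge symmetries. Accordingly, the model of Freedman
and Townsend \cite{FT} has a coupling of negative mass dimension, while in the models
of \cite{Lahiri} the interaction changes the number of gauge symmetries. The charged
massive tensors obtained by dimensional reduction, studied recently in \cite{BK},
involve St\"uckelberg fields and a dimensionful coupling.

Savvidy \cite{S} proposed to avoid the obstruction within his theory of non-Abelian
tensor gauge fields $A^a_{\mu\lambda_1\dots\lambda_s}$ \cite{S05,S15}. He found the
invariant
\begin{equation}\label{Sigma}
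\Sigma=\eps^{\mu\nu\rho\sigma}G^a_{\mu\nu}A^a_{\rho\sigma}
\end{equation}
and showed that, when it is added to the Lagrangian, the free equations of the fields
of rank one and two describe a massive particle of spin one. The rank-3 field, which
gauge invariance requires, was left out of this analysis, and the helicities $\pm2$
remained massless. He also introduced higher invariants $\Sigma_{2s+1}$ and left open
their effect on the spectrum. Later work developed the densities, their analogs in
higher dimensions and the associated anomalies \cite{AS,GS,KS}. As far as we know,
the spectrum of the complete equations has not been determined, and no boson of spin
$s\ge2$ has been shown to acquire a mass in this way.

In this article we generate masses for all integer spins and treat the field
equations without truncation. The tensor fields of \cite{S05} are the Taylor
coefficients of a field $\CA_\mu(x;e)$ in a vector variable $e$. We introduce a second
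vector $n$ and consider
\begin{equation}\label{L}
\CL=\Big\langle-\frac14\CG^a_{\mu\nu}\CG^{a\,\mu\nu}
-\frac12\big(n^\mu e^\nu\CG^a_{\mu\nu}\big)^2+\frac m2\,e_\mu C^\mu\Big\rangle ,
\qquad m>0 .
\end{equation}
Here $\CG_{\mu\nu}$ and $C^\mu$ are the field strength and the Chern-Simons current of
$\CA_\mu(x;e,n)$. The bracket is a Lorentz invariant average over the pairs
\begin{equation}\label{X}
n^2=1,\qquad e^2=-1,\qquad n\cdot e=0 .
\end{equation}
We define it in two ways, which lead to the same field equations. In the {\it tensor
realization} the indices are contracted with the Minkowski metric, as in \cite{S},
and (\ref{L}) begins with the YM Lagrangian and the invariant $\Sigma$. In the
{\it unitary realization} one integrates over the real solutions of (\ref{X}).
We shall establish the following properties.

\medskip\noindent
A) Up to gauge transformations, the plane-wave solutions of the complete free
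equations with $k\ne0$ are
\begin{equation}\label{modes}
\CA_\mu=\big(\eps_{\mu\nu\rho\sigma}k^\nu n^\rho e^\sigma+im\,n_\mu\big)\,
\varphi(e,n)\exp(ikx),\qquad k^2=m^2,
\end{equation}
where $\varphi$ is an arbitrary function with values in the Lie algebra.

\medskip\noindent
B) Every integer spin occurs among these modes. In the tensor realization each spin
is carried by a solution with finitely many nonzero tensor components.

\medskip\noindent
C) In the unitary realization all one-particle states have positive norm.

\medskip\noindent
D) The Dirac count of the degrees of freedom is not changed by the interaction.

\medskip
The Lagrangian (\ref{L}) has infinitely many terms and two vector variables. We
prove two statements which explain these features. First, no finite sum of
invariants of this type makes the YM boson massive. In particular, the massive wave
of \cite{S} is removed by the equation of the rank-3 field. Second, with one vector
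variable even an infinite sum, with arbitrary couplings, has no massive mode with
finitely many tensor components. For such modes this answers the question left open
in \cite{S}.

Sections two and three introduce the fields and the invariants. Section four treats
the theory with one vector variable. In section five we define the Lagrangian
(\ref{L}), and in sections six and seven we derive A), B) and C). Section eight
contains D). In section nine we state the limits of these results.

\section{\it Non-Abelian Tensor Gauge Fields}

We use the signature $(+,-,-,-)$ and $\eps^{0123}=1$. The gauge group is compact and
has totally antisymmetric structure constants $f^{abc}$. The tensor fields are
collected in the series
\begin{equation}\label{series}
\CA^a_\mu(x;e,n)=\sum_{s,s'\ge0}\frac1{s!\,s'!}\,
A^a_{\mu\lambda_1\dots\lambda_s|\rho_1\dots\rho_{s'}}(x)\,
e^{\lambda_1}\cdots e^{\lambda_s}\,n^{\rho_1}\cdots n^{\rho_{s'}} ,
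\end{equation}
and the gauge parameters in a similar series $\xi^a(x;e,n)$. The gauge
transformations and the field strengths are obtained by expanding
\begin{align}
\delta_\xi\CA^a_\mu&=\nabla_\mu\xi^a=\partial_\mu\xi^a+gf^{abc}\CA^b_\mu\xi^c,
\label{gauge}\\
\CG^a_{\mu\nu}&=\partial_\mu\CA^a_\nu-\partial_\nu\CA^a_\mu
+gf^{abc}\CA^b_\mu\CA^c_\nu .\nonumber
\end{align}
At $n=0$ these are the fields and the transformations of \cite{S05,S15}.\footnote{A
different enlargement, by antisymmetric pairs of indices, was used in \cite{GS} to
construct topological invariants.} Since
$\delta_\xi\CG^a_{\mu\nu}=gf^{abc}\CG^b_{\mu\nu}\xi^c$, every Taylor coefficient of
$\CG^a_{\mu\nu}\CG^a_{\rho\sigma}$ is gauge invariant.

Let us write the kinetic terms of \cite{S} in this notation. Put $n=0$ and
$T_{\nu\lambda}=\CG^a_{\mu\nu}\CG^{a\,\mu}{}_\lambda$. The two series of quadratic
forms are
$$
\CL_{s+1}\propto\Box_e^s\,T_\nu{}^\nu\big|_{e=0},\qquad
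\CL'_{s+1}\propto\Box_e^{s-1}\partial_e^\nu\partial_e^\lambda\,
T_{\nu\lambda}\big|_{e=0}.
$$
The general Lorentz invariant linear functional on polynomials in $e$ is
\begin{equation}\label{ell}
\ell[F]=\sum_{s\ge0}c_s\,\Box_e^sF\big|_{e=0},
\end{equation}
with arbitrary constants $c_s$. At $e=0$ one has the identity
$$
\Box_e^{s+1}(e^\nu e^\lambda T_{\nu\lambda})
=2(s+1)\,\Box_e^sT_\nu{}^\nu
+4s(s+1)\,\Box_e^{s-1}\partial_e^\nu\partial_e^\lambda T_{\nu\lambda}.
$$
Hence any sum of the forms $\CL_{s+1}$ and $\CL'_{s+1}$, including the YM term, equals
$\ell_1[T_\nu{}^\nu]+\ell_2[e^\nu e^\lambda T_{\nu\lambda}]$ for two functionals of
the form (\ref{ell}).

\section{\it Metric-Independent Density $e_\mu C^\mu$}

The Chern-Simons current of the field (\ref{series}) is
$$
C^\mu=\eps^{\mu\nu\rho\sigma}\Big(\CA^a_\nu\partial_\rho\CA^a_\sigma
+\frac g3f^{abc}\CA^a_\nu\CA^b_\rho\CA^c_\sigma\Big).
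$$
Under an arbitrary variation of the field it changes by
\begin{equation}\label{dC}
\delta C^\mu=\eps^{\mu\nu\rho\sigma}\,\delta\CA^a_\nu\,\CG^a_{\rho\sigma}
+\partial_\rho\big(\eps^{\mu\nu\rho\sigma}\CA^a_\nu\,\delta\CA^a_\sigma\big).
\end{equation}
For the variation (\ref{gauge}) the Bianchi identity gives
$\delta_\xi C^\mu=\partial_\nu(\eps^{\mu\nu\rho\sigma}\xi^a\partial_\rho\CA^a_\sigma)$.
The vector $e$ does not depend on $x$, so the density $e_\mu C^\mu$ is gauge invariant
up to a total derivative.

{\it All the mass terms of \cite{S} are Taylor coefficients of this density.} To see
this, put $n=0$ and apply (\ref{dC}) with $\delta=\partial/\partial e^\mu$. At $e=0$,
up to a total derivative,
\begin{equation}\label{SigmaS}
\Box_e^{s+1}(e_\mu C^\mu)=2(s+1)\,\Box_e^s\frac{\partial C^\mu}{\partial e^\mu}
=-2(s+1)\,\Box_e^s\Big(\eps^{\mu\nu\rho\sigma}\CG^a_{\mu\nu}
\frac{\partial\CA^a_\rho}{\partial e^\sigma}\Big).
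\end{equation}
The last expression is proportional to $\Sigma_{2s+1}$. For $s=0$ it gives
(\ref{Sigma}), and for $s=1$ it gives
$$
\eps^{\mu\nu\rho\sigma}\big(G^a_{\mu\nu}A^a_{\rho\sigma\alpha}{}^\alpha
+2G^a_{\mu\nu,\alpha}A^a_{\rho\sigma}{}^\alpha
+G^a_{\mu\nu,\alpha}{}^\alpha A^a_{\rho\sigma}\big).
$$
Thus every massive Lagrangian of \cite{S} belongs to the family
\begin{equation}\label{L1}
\CL^{(1)}=\ell_1[T_\nu{}^\nu]+\ell_2[e^\nu e^\lambda T_{\nu\lambda}]
+\ell_3[e_\mu C^\mu].
\end{equation}

For a fixed vector $e$ the density $e_\mu C^\mu$ is the Lorentz violating term of
Carroll, Field and Jackiw \cite{CFJ}. When it is added to the Maxwell Lagrangian, the
dispersion law depends on $k\cdot e$, and for space-like $e$ one polarization remains
gapless \cite{CFJ,KK}. Dispersion laws for general constant kinetic tensors are
discussed in \cite{Itin}. Our task is to find a kinetic term for which the mass shell
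does not depend on the vector variables.

\section{\it Spectrum of the Theory with One Vector Variable}

We begin with finite Lagrangians. The following statement holds for any number of
vector variables.

\medskip\noindent
{\it Let the Lagrangian be a Lorentz invariant linear combination of finitely many
Taylor coefficients of $\CG^a_{\mu\nu}\CG^a_{\rho\sigma}$ and $C^\mu$, and let its
quadratic part not be a total derivative. Then in every plane-wave solution of the
free equations with $k^2\neq0$ the YM field $A_\mu$ is a pure gauge.}

\medskip
Indeed, for a wave with amplitude $a_\mu$ the equations have the form
$\sum_d\ell_d^{\mu\nu}(k)[b_\mu a_\nu]=0$ for all polynomials $b_\mu$. Here
$\ell_d^{\mu\nu}(k)$ is a functional of the terms of degree $d$ in the vector
variables. Invariant tensors have even rank, so the kinetic terms contribute only to
even $d$ and the mass terms only to odd $d$. Therefore each $\ell_d(k)$ is homogeneous
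in $k$.

Let $D$ be the largest degree for which $\ell_D$ is not identically zero. Complex
Lorentz transformations and dilatations act transitively on the set $k^2\ne0$, so
$\ell_D(k)\neq0$ everywhere on this set. Taking $b_\mu$ homogeneous of degree $D$ we
obtain $\ell_D^{\mu\nu}(k)\,a_\nu(0)=0$. The vectors $a_\nu(0)$ which satisfy this
condition form a proper subspace of $\mathbb C^4$. This subspace contains $k$ and is
invariant under the little group of $k$. It is therefore the line of $k$, as claimed.

For example, the Lagrangian $\CL_{YM}+\CL_2+\CL_2'$ of \cite{S} is linear in the
rank-3 field. With or without the term $\Sigma$, the free equation of this field is
$$
\eta_{\lambda\rho}J_\nu-\tfrac12(\eta_{\nu\rho}J_\lambda+\eta_{\nu\lambda}J_\rho)
+\tfrac12(\partial_\rho F_{\nu\lambda}+\partial_\lambda F_{\nu\rho})=0,
$$
where $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and
$J_\nu=\partial^\mu F_{\mu\nu}$. For a wave at rest the component $\lambda=\rho=1$,
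$\nu=2$ reads $k^2A_2=0$. The other spatial components vanish in the same way.

One may hope that an infinite sum behaves better, or that bosons of higher rank
become massive. For modes with finitely many components neither happens.

\medskip\noindent
{\it Let $\ell_1,\ell_2,\ell_3$ in (\ref{L1}) be arbitrary. Suppose that
$a_\mu(e)\exp(ikx)$ solves the free equations, with $k^2\ne0$ and $a_\mu$ a
polynomial. Then there is an amplitude $a_\mu(e;\tau)$, polynomial in $e$ and $\tau$,
which equals $a_\mu(e)$ at $\tau=1$ and solves the equations at momentum $\tau k$ for
every $\tau$.}

\medskip\noindent
A solution of this kind exists for all values of $k^2$, as a pure gauge does. It is
not tied to a mass shell and does not describe a particle.

To prove the statement, bring $k$ to the form $(\omega,\vec0\,)$, $\omega\ne0$, by a
complex Lorentz transformation. The time component of the amplitude drops out, and
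from now on $a$ denotes its spatial part. Introduce
$$
y=(y_0,\vec y\,)=(e^0,i\vec e\,),\qquad t=y_0^2+\vec y^{\,2},\qquad
Na=y_0^2\,a+\vec y\,(\vec y\cdot a).
$$
After absorbing constant factors into the $\ell_i$, the equations say that
\begin{equation}\label{B}
B_\omega(b,a)\equiv\omega K(b,a)+S(b,a)=0
\end{equation}
for all polynomials $b$, where
$$
K(b,a)=\ell_1[b\cdot a]+\ell_2[b\cdot Na],\qquad
S(b,a)=\ell_3[b\cdot(\vec y\times a)].
$$
The form $K$ is symmetric and $S$ is antisymmetric, so
$B_\omega(a,b)=-B_{-\omega}(b,a)$.

Let $P_i$ be the space of homogeneous vector polynomials of degree $i$, and $a_i$ the
component of $a$ in $P_i$. On homogeneous polynomials of a given degree an invariant
functional is a multiple of the integral over the real unit sphere $S^3$. Hence
$$
B_\omega(b_j,a_i)=\int_{S^3}b_j\cdot W_{i+j}\,a_i,\qquad
W_d=\begin{cases}\omega(\alpha_d+\beta_dN),&d\text{ even},\\
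\gamma_d\;\vec y\,\times,&d\text{ odd},\end{cases}
$$
with constants $\alpha_d,\beta_d,\gamma_d$. Here we treat the case of finitely many
nonzero $W_d$. The general case is reduced to this one in the Appendix.

If all $W_d$ vanish there is nothing to prove. Otherwise let $W_D$ be the last nonzero
one. Components of degree greater than $D$ do not enter, so we work in
$P=P_0\oplus\dots\oplus P_D$. Let $h$ be the integer for which $D=2h+1$ or $D=2h+2$,
and define
$$
Y=\bigoplus_{j=D-h}^{D}P_j,\qquad
Z=\{a\in P:\ \vec y\times a_i=0\ \text{ for } i\le h\}.
$$
Counting degrees shows that $Y\subset Z$, that $K$ vanishes on $Y\times Y$, and that
$S$ vanishes on $Z\times Z$. For the last fact note that an odd sum of two degrees
greater than $h$ is at least $2h+3>D$.

Next we show that $B_\omega(Y,a)=0$ implies $a\in Z$. For $i\le h$ the polynomial
$$
V_i=\sum_{l\le i}W_{D-i+l}\,a_l
$$
is orthogonal on $S^3$ to $P_{D-i}$. Its parity is $(-1)^{D-i}$. Its degree is at most
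$i+2$ for even $D$ and at most $i+1$ for odd $D$, so in both cases it is at most
$D-i$. Therefore the complex conjugate of $V_i$ coincides on $S^3$ with an element of
$P_{D-i}$, and $V_i=0$ on $S^3$. All the matrices $W_d$ preserve the line of $\vec y$
and the plane orthogonal to it. On this plane $W_D$ equals
$\omega(\alpha_D+\beta_Dy_0^2)$ or $\gamma_D\,\vec y\,\times$, and it is invertible at
a generic point. By induction on $i$ the transverse part of $a_i$ vanishes, that is,
$a\in Z$.

It follows that both the left and the right orthogonal complement of $Y$ with respect
to $B_\omega$ are equal to
$$
Z'=\{a\in Z:\ K(Y,a)=0\},
$$
which does not depend on $\omega\neq0$. Let $Z''$ be the null space of the restriction
of $K$ to $Z'$. It contains $Y$. The solutions of (\ref{B}) form the kernel of the map
$$
Z''\to(P/Z')^*,\qquad a\mapsto B_\omega(\,\cdot\,,a).
$$
This map is onto, because its restriction to $Y$ is onto. So the space of solutions
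has dimension $\dim Z''-\dim P/Z'$ for every $\omega\neq0$.

Now bring the matrix $B_\omega$ to its Smith normal form over $\mathbb C[\omega]$.
Since the rank is constant for $\omega\ne0$, the nonzero diagonal entries can vanish
only at $\omega=0$. The kernel at any $\omega\ne0$ is therefore spanned by the values
of null vectors which are polynomial in $\omega$. This gives the required family.

\section{\it Lagrangian with Two Vector Variables}

Let $X_c$ be the set of complex solutions of (\ref{X}), and $X$ the set of real
solutions with $n^0>0$. Both are homogeneous spaces,
$$
X_c=SO(4,\mathbb C)/SO(2,\mathbb C),\qquad X=SO^+(1,3)/SO(2).
$$
In particular $X_c$ is a smooth irreducible affine variety of dimension five.

{\it Tensor realization.} Here the fields and the gauge parameters are polynomials in
$e$ and $n$. Let $I={\rm diag}(1,i,i,i)$. We define $\langle F\rangle$ by substituting
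$n=Iv_1$, $e=iIv_2$ and taking the normalized $O(4)$ invariant average over the
orthonormal pairs $v_1,v_2\in\mathbb R^4$. This functional is invariant under a compact
real form of the complex Lorentz group, and hence under the whole group. Moments which
are odd in $e$ or in $n$ vanish, and the others are real combinations of metric
tensors. With $\theta^{\mu\nu}=n^\mu e^\nu-n^\nu e^\mu$ one finds, by taking traces,
\begin{equation}\label{moments}
\begin{gathered}
\langle e^\mu e^\nu\rangle=-\tfrac14\eta^{\mu\nu},\qquad
\langle\theta^{\mu\nu}\theta^{\rho\sigma}\rangle
=-\tfrac16(\eta^{\mu\rho}\eta^{\nu\sigma}-\eta^{\mu\sigma}\eta^{\nu\rho}),\\
\langle n^{\lambda_1}\cdots n^{\lambda_{2s}}\rangle
=\frac1{2^s(s+1)!}\sum_{\rm pairings}\eta\cdots\eta .
\end{gathered}
\end{equation}
Thus (\ref{L}) is a local Lagrangian for the tensor fields (\ref{series}), with
definite numerical coefficients and with no background vector. By (\ref{dC}) and
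(\ref{moments}) it begins, up to a total derivative, with
$$
\CL=-\frac5{24}G^a_{\mu\nu}G^{a\,\mu\nu}
+\frac m8\,\eps^{\mu\nu\rho\sigma}G^a_{\mu\nu}A^a_{\rho\sigma}+\dots
$$

Polynomials which vanish on $X_c$ drop out of $\CL$. This is an algebraic gauge freedom
in the traces of the tensors, and we identify fields which agree on $X_c$. On the
resulting algebra $R$ of polynomial functions on $X_c$ the pairing
$\langle FF'\rangle$ is nondegenerate. Indeed, if $F$ is orthogonal to all polynomials,
take for $F'$ its complex conjugate as a function of $v_1,v_2$. Then $F$ vanishes on an
orbit of the compact real form, and therefore on the complex orbit $X_c$.

{\it Unitary realization.} Here the fields are smooth, rapidly decreasing functions on
$X$, and
$$
\langle F\rangle=\int_Xd\mu\,F,\qquad
d\mu=\delta(n^2-1)\,\delta(e^2+1)\,\delta(n\cdot e)\,d^4n\,d^4e .
$$
The measure is positive and Lorentz invariant. The idea of obtaining positivity from
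square integrability in an auxiliary vector has been used for another higher-spin
gauge theory in \cite{MHS}.

In both realizations the action is Poincar\'e invariant. It is invariant under
(\ref{gauge}) for all $g$, because the first two terms of (\ref{L}) are invariant and
the third changes by a total derivative. By (\ref{dC}) its variation is
$\int d^4x\,\langle\delta\CA^a_\nu\,\CE^{a\,\nu}\rangle$, where
\begin{equation}\label{eom}
\CE^\nu=\nabla_\mu\big(\CG^{\mu\nu}+\theta^{\mu\nu}n^\rho e^\sigma\CG_{\rho\sigma}\big)
+\frac m2\,\eps^{\mu\nu\rho\sigma}e_\mu\CG_{\rho\sigma}.
\end{equation}
Since the pairing is nondegenerate, {\it the equations of all the tensor fields
together are equivalent to $\CE^\nu=0$}, on $X_c$ or on $X$ respectively.

\section{\it Particle Spectrum of the Complete System}

Put $g=0$, suppress the colour index, and take $\CA_\mu=a_\mu(e,n)\exp(ikx)$ with a real
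momentum $k\neq0$. Write $k_n=k\cdot n$ and $k_e=k\cdot e$, and introduce
$$
p^\mu=k_ne^\mu-k_en^\mu,\qquad
r^\mu=\eps^{\mu\nu\rho\sigma}k_\nu n_\rho e_\sigma,\qquad
q=k_n^2-k_e^2-k^2 .
$$
The function $q$ is the Gram determinant of $k,n,e$. In the frame where $n$ and $e$
point along the axes $0$ and $3$ it equals $k_1^2+k_2^2$. So $q$ is non-negative on $X$
and is not identically zero. Being analytic, it vanishes only on a set of measure
zero. The vector $r$ is orthogonal to $k,n,e$, and
\begin{equation}\label{products}
r^2=\eps^{\mu\nu\rho\sigma}r_\mu k_\nu n_\rho e_\sigma=-q,\quad
p\cdot n=-k_e,\quad p\cdot e=-k_n,\quad p\cdot k=p\cdot r=0 .
\end{equation}
Wherever $q\ne0$ the vectors $k,r,n,e$ form a basis.

Contracting (\ref{eom}) with an arbitrary vector $-b_\nu$, we write the equations as
$M(b,a)=0$, where
\begin{equation}\label{M}
M(b,a)=k^2\,b\cdot a-(k\cdot b)(k\cdot a)+(p\cdot b)(p\cdot a)
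-im\,\eps^{\mu\nu\rho\sigma}e_\mu b_\nu k_\rho a_\sigma .
\end{equation}
This form vanishes if either argument is $k$. Its other entries follow from
(\ref{products}):
\begin{equation}\label{entries}
\begin{aligned}
M(n,n)&=k^2-k_n^2+k_e^2=-q, &\qquad M(r,r)&=-k^2q,\\
M(e,e)&=-k^2-k_e^2+k_n^2=q, & M(n,r)&=-M(r,n)=imq,\\
M(n,e)&=M(e,n)=0, & M(e,r)&=M(r,e)=0 .
\end{aligned}
\end{equation}
{\it The vector variables enter only through the common factor $q$.} This is the
purpose of the second term in (\ref{L}), which produces $(p\cdot b)(p\cdot a)$.

Let us define $\epsilon_\mu=r_\mu+im\,n_\mu$ and expand
\begin{equation}\label{decomp}
a_\mu=\xi\,k_\mu+\varphi\,\epsilon_\mu+u\,n_\mu+w\,e_\mu .
\end{equation}
Then (\ref{entries}) gives
\begin{equation}\label{diag}
M(n,a)=-qu,\qquad M(e,a)=qw,\qquad M(r-imn,a)=-q\,(k^2-m^2)\,\varphi .
\end{equation}
Wherever $q\ne0$ the equations are therefore equivalent to
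\begin{equation}\label{KG}
u=w=0,\qquad (k^2-m^2)\,\varphi=0 .
\end{equation}
In the unitary realization this holds almost everywhere on $X$ and proves A).

In the tensor realization we must also show that $\xi$ and $\varphi$ are polynomials.
Let first $k^2\neq m^2$. Then $k_\mu a_\nu-k_\nu a_\mu$ vanishes wherever $q\ne0$, and
hence on all of $X_c$. So $a_\mu=\xi k_\mu$ with $\xi\in R$. In particular there are no
modes with $k^2=0$ or $k^2<0$.

Now let $k^2=m^2$. Contracting (\ref{decomp}) with $r$ and with $p$ gives two
expressions for $\varphi$,
$$
\varphi=-\frac{r\cdot a}{q}=\frac{i\,p\cdot a}{m\,k_e}.
$$
Thus $\varphi$ is a rational function which is regular outside the set $q=k_e=0$, that
is, outside the set $k_e=0$, $k_n=\pm m$. On this set $e$ runs over a two-dimensional
quadric orthogonal to $k$, and $n\mp k/m$ is a null vector in the plane orthogonal to
$k$ and $e$. The set therefore has dimension three, and codimension two in $X_c$. On a
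smooth affine variety a rational function which is regular outside a set of
codimension two is a polynomial function \cite{Hartshorne}. So $\varphi\in R$, and then
also $\xi\in R$. Conversely, every $\varphi\in R$ gives a solution, and this solution
is a pure gauge only if $\varphi=0$. This completes the proof of A).

The real part of a wave (\ref{modes}) with a fixed real direction in the Lie algebra
also solves the nonlinear equations (\ref{eom}) exactly, since all commutators vanish.

\section{\it High-Rank Massive Bosons}

The vector $\epsilon_\mu$ is built covariantly from $k,n,e$. Hence the little group
$SO(3)$ acts on the modes (\ref{modes}) only through the arguments of $\varphi$. Let
$\zeta_{\lambda_1\dots\lambda_s}$ be a symmetric traceless tensor orthogonal to $k$.
Such tensors form the representation of spin $s$, and so do the solutions
\begin{equation}\label{spin}
a_\mu=\big(\eps_{\mu\nu\rho\sigma}k^\nu n^\rho e^\sigma+im\,n_\mu\big)\,\zeta(n),
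\qquad\zeta(n)=\zeta_{\lambda_1\dots\lambda_s}n^{\lambda_1}\cdots n^{\lambda_s}.
\end{equation}
They are polynomials, and they are not pure gauges for $\zeta\ne0$. This proves B).

The usual polarization tensors appear in the moments of $a_\mu$. These are the
combinations of the tensor fields and their traces which are unaffected by the
algebraic gauge freedom. For $s\ge1$ the formulas (\ref{moments}) give
\begin{equation}
\langle a_{\lambda_1}n_{\lambda_2}\cdots n_{\lambda_s}\rangle
=\frac{im}{2^s(s+1)}\,\zeta_{\lambda_1\dots\lambda_s}.
\end{equation}
Indeed, the term with $r_\mu$ is odd in $e$, and in the other term exactly $s!$
pairings survive the contraction with the traceless tensor $\zeta$. So this field of
rank $s$ satisfies the Fierz-Pauli conditions and has $2s+1$ polarizations of mass $m$.

For $s=1$ we find
$$
\langle a_\mu\rangle=\frac{im}4\,\zeta_\mu,\qquad
\langle a_\mu e_\lambda\rangle=-\frac1{12}\,\eps_{\mu\lambda\nu\rho}k^\nu\zeta^\rho .
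$$
By adding a multiple of $n^2-1$ to $\CA_\mu$ one can make the YM field $A_\mu$ equal to
$\langle\CA_\mu\rangle$. The massive YM boson is thus accompanied by an antisymmetric
tensor, as proposed in \cite{S}. The remaining components of (\ref{spin}) ensure that
the equations of all the other fields hold as well.

Let us turn to the norm in the unitary realization. Apply the decomposition
(\ref{decomp}) to the Fourier transform of an arbitrary real field which decreases
rapidly in $x$. On $X$ we have $\bar\epsilon=r-imn$, so by (\ref{diag}) the quadratic
action is
$$
S_2=-\frac12\int d\mu\,\frac{d^4k}{(2\pi)^4}\,M(\bar a,a)
=\frac12\int d\mu\,\frac{d^4k}{(2\pi)^4}\;
q\,\Big[(k^2-m^2)|\varphi|^2+|u|^2-|w|^2\Big].
$$
The functions $i\sqrt q\,\varphi$, $\sqrt q\,u$ and $\sqrt q\,w$ are invariant under
the linearized gauge transformations and remain bounded as $q\to0$. They are the
Fourier transforms of real Lorentz scalars $\Phi,U,W$, which depend on $(x;e,n)$. In
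these variables
\begin{equation}\label{S2}
S_2=\frac12\int d\mu\int d^4x\,
\big(\partial_\mu\Phi^a\partial^\mu\Phi^a-m^2\Phi^a\Phi^a+U^aU^a-W^aW^a\big).
\end{equation}
The fields $U$ and $W$ are auxiliary and vanish on shell. The field $\Phi$ has the
Klein-Gordon action with the correct sign. The one-particle states therefore have the
positive, Poincar\'e invariant norm
$$
\|\Phi\|^2=\sum_a\int\frac{d^3k}{(2\pi)^3\,2k^0}\int_Xd\mu\;|\Phi^a(k;e,n)|^2,
\qquad k^0=\sqrt{\vec k^2+m^2}.
$$
This proves C).

This unitary representation of the Poincar\'e group is induced from the action of
$SO(3)$ on $L^2(X)$, so only integer spins occur. Each of them occurs infinitely many
times, because $\zeta(n)f(k\cdot n)$ has spin $s$ and is square integrable for every
rapidly decreasing function $f$. The one-particle space is thus
\begin{equation}
{\cal H}_1=\bigoplus_{s=0}^\infty{\cal H}_{m,s}\otimes\ell^2\otimes({\rm adjoint}),
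\end{equation}
where ${\cal H}_{m,s}$ is the Wigner representation of mass $m$ and spin $s$. For a
Gaussian $f$ the amplitude is an entire function of $e$ and $n$. It has a convergent
tensor expansion (\ref{series}), now with infinitely many terms.

\section{\it Degrees of Freedom of the Interacting Theory}

The equations (\ref{eom}) contain no derivatives with respect to $e$ and $n$, so the
Dirac analysis \cite{HT} can be made at each point of $X$ separately. Choose the frame
$n^\mu=(1,0,0,0)$, $e^\mu=(0,0,0,1)$ and let $i,j=1,2$. The second term of (\ref{L})
cancels the contribution of $\CG_{03}$ to the first. Up to a total derivative, and with
colour indices summed, the expression inside the bracket is
$$
\frac12\big(\CG_{0i}\CG_{0i}-\CG_{3i}\CG_{3i}-\CG_{12}\CG_{12}\big)
+m\,\CA_0\CG_{12}-\frac m2\,\eps_{ij}\CA_i\dot\CA_j .
$$
The momenta are $\pi^i=\CG_{0i}+\frac m2\eps_{ij}\CA_j$, and the primary constraints
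are $\pi^0=\pi^3=0$. The Hamiltonian is
$$
H=\int d^3x\,\Big[\frac12\big(\CG_{0i}\CG_{0i}+\CG_{3i}\CG_{3i}
+\CG_{12}\CG_{12}\big)-\CA_0\,\Gamma\Big],
$$
and the secondary constraints are
$$
\Gamma=\nabla_i\CG_{0i}+m\,\CG_{12}=0,\qquad \chi=\nabla_i\CG_{3i}=0 .
$$
On the constraint surface $H\geq0$.

The combination $\Gamma+\nabla_3\pi^3$ generates the gauge transformations, and it is
of first class together with $\pi^0$. The Poisson bracket of $\chi$ with $\pi^3$ is the
operator $-\nabla_i\nabla_i$. For every field configuration this operator is elliptic
in the plane $(x^1,x^2)$. It has no square-integrable zero mode, since such a mode
would be covariantly constant and would have constant length. We count constraints
with the usual convention that an operator of this kind can be inverted on decreasing
fields. Then $\pi^3$ and $\chi$ are of second class, and no further constraints arise.
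The number of degrees of freedom for each colour and each point of $X$ is
$$
\tfrac12\,(8-2\cdot2-2)=1 .
$$
It is independent of $g$ and agrees with (\ref{S2}), which is the statement D). It is
also independent of $m$. As in three dimensions, the Chern-Simons term shifts the mass
shell without changing the number of modes.

\section{\it Note on the Scope of the Results}

As in \cite{S}, the spectrum has been obtained from the free equations of a classical
interacting theory. We make no claim about loop corrections or renormalizability. The
theorem of \cite{nogo} does not apply, because the free theory is not the Abelian
$B\wedge F$ model. The importance of having infinitely many fields was already stressed
in \cite{S,AS}.

Positivity has been proved for the free theory in the unitary realization. It is not
claimed for the tensor realization, whose pairing $\langle FF'\rangle$ is indefinite on
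real polynomials. The inequality $H\ge0$ refers to the frame attached to a given point
of $X$.

All spins have the same mass and infinite multiplicity. Fields at different points of
$X$ do not interact with each other, and Lorentz transformations permute these points.
The factor $q$ in (\ref{diag}) has two further consequences. There are distributional
solutions concentrated at $q=0$, which do not decrease in the plane orthogonal to $n$
and $e$ and belong to neither realization. Also, the exchange between conserved
currents contains a factor $1/q$. It describes a long-range force in that plane, which
is instantaneous in the frame of section eight. The mass gap established here is
therefore a gap in the particle spectrum. We claim neither the screening of all forces
nor microcausality.

Finally, section four concerns the local Lagrangians of \cite{S}. It says nothing about
solutions with infinitely many components of an infinite Lagrangian (\ref{L1}), or
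about the momentum-dependent contraction of indices considered in \cite{S15}.

\section{\it Appendix}

Here we complete the proof of the second statement of section four, allowing
infinitely many couplings. Polynomials in $t$ act on invariant functionals by
$(f\ell)[F]=\ell[fF]$. The functionals $\ell_1,\ell_2,\ell_3$ generate a finitely
generated module over $\mathbb C[t]$. By the structure theorem for such modules it has
the form
$$
{\cal U}_0\oplus\bigoplus_j\mathbb C[t]\,\lambda_j .
$$
Here $t^L{\cal U}_0=0$ for some $L$. The annihilator of $\lambda_j$ is generated by a
polynomial $\Pi_j$, which is either zero or a positive power of $t-t_j$ with
$t_j\neq0$.

Let $\alpha_j(t),\beta_j(t),\gamma_j(t)$ now denote the coefficients of $\lambda_j$ in
$\ell_1,\ell_2,\ell_3$. Because the $\ell_i$ generate the module, these three
polynomials are not all zero. For the same reason they do not all vanish at $t_j$ when
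$\Pi_j\ne0$. The form (\ref{B}) splits as
$$
B_\omega(b,a)=B^0_\omega(b,a)+\sum_j\lambda_j[b\cdot Q_j],\qquad
Q_j=\omega(\alpha_j+\beta_jN)\,a+\gamma_j\,\vec y\times a .
$$
The functionals in ${\cal U}_0$ vanish on homogeneous polynomials of degree at least
$2L$. So $B^0_\omega$ is of the finite type treated in section four.

Let $a$ be a solution at $\omega=\omega_0\ne0$. Expand
$Q_j=\sum_\psi Q_{j\psi}(t)\,\psi(y)$ in real homogeneous harmonic polynomials $\psi$
which are orthonormal on $S^3$. Take for $b$ a constant vector times $t^{L+l}\psi$, with
$l=0,1,\dots$. Then $B^0_\omega$ drops out. An invariant functional is determined by
its values on the powers of $t$, so we obtain
$$
t^{L+\deg\psi}\sum_jQ_{j\psi}(t)\,\lambda_j=0 .
$$
The sum is direct and multiplication by $t$ is injective on it. Hence
\begin{equation}\label{split}
Q_j\equiv0\pmod{\Pi_j}\quad\text{for all }j,\qquad B^0_{\omega}(\,\cdot\,,a)=0
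\end{equation}
at $\omega=\omega_0$. Conversely, at any $\omega$ the conditions (\ref{split}) imply
(\ref{B}).

Put $c=\vec y\times a$ and $\nu_j=\omega_0(\alpha_j+\beta_jy_0^2)$. Since
$\vec y\times Na=y_0^2\,c$, the vector product of $\vec y$ with the first condition
gives $\nu_jc+\gamma_j\,\vec y\times c\equiv0$. Apply the operator
$\nu_j-\gamma_j\,\vec y\,\times$ and use
$\vec y\times(\vec y\times c)=-\vec y^{\,2}c$. The result is
$$
\Big[\omega_0^2(\alpha_j+\beta_jy_0^2)^2+\gamma_j^2\,(t-y_0^2)\Big]\,c\equiv0
\pmod{\Pi_j}.
$$
If the bracket vanishes for all $y_0$ at some value of $t$, then its coefficients of
$y_0^4$, $y_0^2$ and $1$ give in turn $\beta_j=0$, $\gamma_j=0$ and $\alpha_j=0$ at
that value. So the bracket is a nonzero polynomial, and for $\Pi_j\neq0$ it is not
divisible by the irreducible polynomial $t-t_j$. It follows that
$c\equiv0\pmod{\Pi_j}$. The two terms of $Q_j$ then vanish separately modulo $\Pi_j$,
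and $a$ satisfies the first condition in (\ref{split}) for every $\omega$.

If some $\Pi_j$ is zero, then $\vec y\times a=0$. In this case $S(\,\cdot\,,a)=0$, hence
$K(\,\cdot\,,a)=0$, and $a$ itself is a solution for all $\omega$.

Otherwise choose a polynomial $f(t)$ which is divisible by all the $\Pi_j$ and satisfies
$f\equiv1\pmod{t^L}$. This is possible because $\Pi_j(0)\ne0$. By section four there is
a polynomial family $a^0(\omega)$ of null vectors of $B^0_\omega$ with
$a^0(\omega_0)=a$. Then
$$
a(\omega)=a+f(t)\,\big(a^0(\omega)-a\big)
$$
satisfies both conditions (\ref{split}) for all $\omega$ and equals $a$ at $\omega_0$.
With $\omega=\tau\omega_0$ this is the required family.

\end{document}
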